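\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Pathwise solutions: a short proof]
{Pathwise solutions to evolution equations driven by H\"older paths with exponents in $(1/3,1/2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Rough evolution equations, pathwise solutions, fractional calculus, sewing lemma.}

\begin{abstract}
Garrido-Atienza, Lu and Schmalfu{\ss} proved that a parabolic evolution equation driven by a H\"older path with exponent in $(1/3,1/2)$ has a unique global mild solution. Their solution consists of a path and an area, which satisfy two coupled equations written with fractional derivatives. We give a short proof of this theorem, under the same hypotheses and for the same notion of solution. An integration by parts takes the semigroup out of the rough integral, and a telescoping identity eliminates the area. The remaining equation satisfies a linear a priori estimate on the whole time interval. This one estimate gives existence, by compactness, and uniqueness, when applied to a difference quotient. From rough path theory we use only the ordinary sewing lemma.
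\end{abstract}

\maketitle

\section{Introduction}

This article concerns the evolution equation
\begin{equation}\label{main}
du=Au\,dt+G(u)\,d\omega,\qquad u(0)=\xi\in V_\delta,
\end{equation}
in a separable Hilbert space $V$. The operator $A$ generates an analytic semigroup $S$, the space $V_\delta$ is the domain of $(-A)^\delta$, and $G(u)$ is a Hilbert--Schmidt operator from $V$ to $V_\delta$. The noise $\omega$ is a $V$-valued path with H\"older exponent $\beta'\in(1/3,1/2)$. The main example is a sample path of a fractional Brownian motion with Hurst parameter $H\in(1/3,1/2]$.

Such a path is too irregular for the Young integral. In finite dimensions one can use the rough path theory of Lyons \cite{Lyons} and Gubinelli \cite{Gub}. One can also use the integral of Hu and Nualart \cite{HuNu}, which extends the fractional calculus approach of Z\"ahle \cite{Zah}. Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS12} carried the second method over to \eqref{main}. They wrote it as a system for the path $u$ and an area $v$, and proved that this system has a unique global solution if $\delta+\beta'>1$, see \cite[Theorem 4.15]{GLS12}. Their proof starts with a contraction argument for the pair $(u,v)$. Since the estimates are quadratic, the local solutions live on intervals whose lengths decrease like the terms of the harmonic series. Further approximation arguments are needed to concatenate them and to prove uniqueness. The method is developed in \cite{GLS15,GLS16}.

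Most later work follows Gubinelli and Tindel \cite{GT} and builds the semigroup into the sewing lemma. Hesse and Neam\c{t}u \cite{HN19,HN20} obtain global solutions in this way, under weaker spatial regularity assumptions than those considered here. They use a convolutional sewing lemma with singular weights, several auxiliary iterated integrals, a fixed point argument for a path and an area, a priori bounds, and concatenation. For finite-dimensional noise, Gerasimovi\v{c}s, Hocquet and Nilssen \cite{GHN} give a local theory on a scale of interpolation spaces, which is made global in \cite{HN22}. Tappe \cite{Tap24,Tap26} works with the ordinary rough integral and any $C_0$-semigroup, for integrands with values in $D(A^2)$. These papers use notions of solution different from that of \cite{GLS12}.

Our aim is to prove the theorem of \cite{GLS12}, which is Theorem \ref{thm} below, with less machinery. The proof rests on three observations.

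First, let $z=\xi+\int_0^\cdot G(u)\,d\omega$ be the integral \emph{without} the semigroup. The path equation says that $u=z+Kz$, where $(Kz)_t=\int_0^tAS(t-r)z_r\,dr$. The condition $\delta+\beta'>1$ makes $Kz$ H\"older continuous with an exponent larger than $1-\beta'$, and its norm is bounded by the supremum of $z$ alone. Second, once the path equation holds, the area equation only prescribes $v$ near the diagonal, up to an error of order larger than one. So $v$ can be eliminated. Third, the resulting equation for $z$ has an a priori bound which is linear, holds on all of $[0,1]$ at once, and uses only two derivatives of $G$. The third derivative lets us apply the same bound to the normalized difference of two solutions, and this proves uniqueness. Thus we need no sewing lemma adapted to $S$, no contraction or stability estimate, no local solutions and no concatenation.

Several ingredients are borrowed. Integration by parts in stochastic convolutions is classical, see Pronk and Veraar \cite{PV} and the references there. It is applied to the noise terms in \cite{GLS12,HN19}. Describing solutions by a local expansion and finding them by compactness goes back to Davie \cite{Davie}, and Aida \cite{Aida} uses compactness for rough equations with a path-dependent term. The form of Taylor's formula that avoids quadratic terms appears in \cite{HN22}. H\"older seminorms restricted to short intervals are used for a priori bounds in \cite[Chapter 8]{FH}. Adjoining a rescaled difference to the equation is a device from the proof of the universal limit theorem \cite{Lyons}. Finally, fractional integrals were identified with limits of Riemann sums by Z\"ahle \cite{Zah} in the Young case and by Ito \cite{Ito} for controlled paths. We prove the version that we need by Z\"ahle's method of step functions. No result of \cite{GLS12} and no existence theorem for rough equations is used.

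Section \ref{s2} fixes the notation and the tools. In Section \ref{s3} we state the hypotheses and the system of \cite{GLS12}, and reduce the system to one equation. Section \ref{s4} contains the a priori estimate and the theorem. The lemma on Riemann sums is proved in the Appendix.

\section{Preliminaries}\label{s2}

We fix exponents with
\begin{equation}\label{exponents}
\tfrac13<\beta<\beta'<\tfrac12,\qquad 1-\beta<\alpha<2\beta,\qquad 2\alpha<1+\beta,\qquad 1-\beta'<\delta\le1 .
\end{equation}
Since $2\beta+\beta'>1$, we can also fix $\gamma$ and $\mu$ such that
\[
1-\beta'<\gamma<\min(\delta,2\beta),\qquad \mu:=\gamma+\beta'>1 .
\]
Note that $\beta'<\gamma<2\beta'$.

All time intervals are contained in $[0,1]$. For a path $g$ we write $g_{pq}=g_q-g_p$. For a function $\phi$ of two times $p\le q$ we put
\[
\|\phi\|_\theta=\sup_{p<q}\frac{|\phi_{pq}|}{(q-p)^\theta},\qquad
\partial\phi_{prq}=\phi_{pq}-\phi_{pr}-\phi_{rq}\quad(p\le r\le q).
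\]
We call $\phi$ \emph{additive} if $\partial\phi=0$, that is, if it consists of the increments of a path. We write
\[
\phi_{pq}\approx\psi_{pq}\quad\text{if}\quad\|\phi-\psi\|_\nu<\infty\ \text{ for some }\nu>1 .
\]
If a path satisfies $g_{pq}\approx\phi_{pq}$, then $g_{st}$ is the limit of the Riemann sums $\sum\phi_{pq}$ over partitions of $[s,t]$. In particular, a path with $g_{pq}\approx0$ is constant. We quote the sewing lemma from \cite{FdLP,Gub}, see also \cite[Lemma 4.2]{FH}.

\begin{lemma}\label{sew}
Let $\nu>1$. Let $\phi$ be a continuous function of two times in a compact interval, with values in a Banach space, such that $|\partial\phi_{prq}|\le\Lambda(q-p)^\nu$. Then there is a path $g$, unique up to an additive constant, with $g_{pq}\approx\phi_{pq}$. It satisfies $|g_{pq}-\phi_{pq}|\le c_\nu\Lambda(q-p)^\nu$, where $c_\nu$ depends only on $\nu$.
\end{lemma}

Let $(e_i)$ be an orthonormal basis of $V$, and let $Ae_i=-\lambda_ie_i$ with $0<\lambda_i\to\infty$. The norm of $V_\theta=D((-A)^\theta)$ is $|x|_\theta=|(-A)^\theta x|$. The embedding $V_\delta\subset V_\gamma$ is compact. For $\theta\in[0,1]$, one checks on each eigenvector that
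\begin{equation}\label{semi}
|S(t)x|_\theta\le t^{-\theta}|x|,\qquad |(S(t)-\id)x|\le t^\theta|x|_\theta .
\end{equation}
In particular $|AS(t)x|\le t^{\gamma-1}|x|_\gamma$. Therefore
\[
(Kz)_t=\int_0^tAS(t-r)z_r\,dr
\]
defines a bounded operator from $C([0,T];V_\gamma)$ to $C([0,T];V)$.

\begin{lemma}\label{lemK}
For $z\in C([0,T];V_\delta)$ we have, with $c$ independent of $T\le 1$,
\[
|(Kz)_t|_\gamma\le c\sup|z|_\delta,\qquad |(Kz)_{pq}|\le c(q-p)^\gamma\sup|z|_\delta .
\]
If $z$ is $\beta'$-H\"older continuous in $V_\delta$, then $u=z+Kz$ satisfies $u_q-S(q-p)u_p\approx z_{pq}$ in $V$.
\end{lemma}

\begin{proof}
The first bound follows from $|AS(t)x|_\gamma\le t^{\delta-\gamma-1}|x|_\delta$. The other two claims follow from the first bound, \eqref{semi} and the identities
\begin{align*}
(Kz)_{pq}&=(S(q-p)-\id)(Kz)_p+\int_p^qAS(q-r)z_r\,dr,\\
u_q-S(q-p)u_p&=z_{pq}+\int_p^qAS(q-r)z_{pr}\,dr.\qedhere
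\end{align*}
\end{proof}

The system of \cite{GLS12} contains three integrals of Hu--Nualart type. We describe them all at once. Let $B_1,B_2,B_3,B$ be Banach spaces, with a bounded bilinear product $B_1\times B_2\to B_3$, $(x,y)\mapsto x\cdot y$. For $Q\in L(B_3,B)$ and $x\in B_1$, let $Q[x]\in L(B_2,B)$ be the map $y\mapsto Q(x\cdot y)$.

A \emph{Chen triple} $(x,y,m)$ consists of $\beta$-H\"older paths $x$ in $B_1$ and $y$ in $B_2$, and a $B_3$-valued function $m$ with
\[
\|m\|_{2\beta}<\infty,\qquad \partial m_{prq}=x_{pr}\cdot y_{rq}.
\]
These conditions imply that $m$ is continuous. For paths $f$ in $L(B_2,B)$ and $f'$ in $L(B_3,B)$, the \emph{remainder} of the pair $(f,f')$ is $R_{pr}=f_{pr}-f'_p[x_{pr}]$. The pair is \emph{controlled} if $\|f'\|_\beta+\|R\|_{2\beta}<\infty$.

For $0<\theta<1$ and $s<r<t$, the fractional derivatives of a path $g$ and of a function $\phi$ of two times are
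\begin{align*}
D^\theta_{s+}g(r)&=\frac1{\Gamma(1-\theta)}\Big(\frac{g_r}{(r-s)^\theta}+\theta\int_s^r\frac{g_{pr}}{(r-p)^{1+\theta}}\,dp\Big),\\
D^\theta_{t-}g(r)&=\frac1{\Gamma(1-\theta)}\Big(\frac{g_r}{(t-r)^\theta}-\theta\int_r^t\frac{g_{rq}}{(q-r)^{1+\theta}}\,dq\Big),\\
\cD^\theta_{t-}\phi(r)&=\frac1{\Gamma(1-\theta)}\Big(\frac{\phi_{rt}}{(t-r)^\theta}+\theta\int_r^t\frac{\phi_{rq}}{(q-r)^{1+\theta}}\,dq\Big).
\end{align*}
On a path, $\cD^\theta_{t-}$ acts through the increments, so that $\cD^\theta_{t-}g=D^\theta_{t-}(g_t-g)$. The compensated derivative $\hat D^\alpha_{s+}f$ is defined like $D^\alpha_{s+}f$, with $R_{pr}$ in place of $f_{pr}$. The Hu--Nualart integral is
\begin{equation}\label{HN}
\int_s^t(f,f')\,d(y,m):=\int_s^t\Big(\hat D^\alpha_{s+}f\;\cD^{1-\alpha}_{t-}y+D^{2\alpha-1}_{s+}f'\;D^{1-\alpha}_{t-}\cD^{1-\alpha}_{t-}m\Big)(r)\,dr .
\end{equation}
In \cite{GLS12,HuNu} each derivative of order $1-\alpha$ carries a factor $(-1)^{1-\alpha}$, the two terms carry the factors $(-1)^\alpha$ and $-(-1)^{2\alpha-1}$, and the first term contains $y-y_t$ instead of $y_t-y$. Multiplying out these factors gives \eqref{HN}.

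\begin{lemma}\label{riemann}
Let $(x,y,m)$ be a Chen triple.

{\rm(i)} The functions $\cD^{1-\alpha}_{t-}y$ and $D^{1-\alpha}_{t-}\cD^{1-\alpha}_{t-}m$ are bounded.

{\rm(ii)} If $(f,f')$ is controlled, then the integral \eqref{HN} converges absolutely, is additive, and satisfies
\[
\Big|\int_p^q(f,f')\,d(y,m)-f_py_{pq}-f'_pm_{pq}\Big|\le c\big(\|R\|_{2\beta}\|y\|_\beta+\|f'\|_\beta\|m\|_{2\beta}\big)(q-p)^{3\beta},
\]
where $c$ depends only on $\beta$.
\end{lemma}

The proof is in the Appendix.

\section{Formulation of \eqref{main} and elimination of the area}\label{s3}

Let $V\otimes V$ be the Hilbert tensor product, and consider the spaces of Hilbert--Schmidt operators
\[
\cE=L_2(V,V_\delta),\qquad\tilde\cE=L_2(V\otimes V,V_\delta).
\]
An element $\tilde E\in\tilde\cE$ is identified with the map $x\mapsto\tilde E[x]=\tilde E(x\otimes\cdot)$ from $V$ to $\cE$. We have $|\tilde E[x]|\le|\tilde E||x|$.

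Suppose for a moment that $\omega$ is piecewise smooth, that is, continuous and piecewise $C^1$. For $e\in V$ and $E\in\cE$ put
\begin{gather*}
\Omega_{pq}e=\int_p^qS(r-p)e\otimes d\omega_r,\qquad
\Theta_{pq}E=\int_p^qS(q-r)E\,d\omega_r,\\
X_{pq}E=\int_p^q\Theta_{pr}E\otimes d\omega_r .
\end{gather*}
The operator $X$ is the tensor $\omega\otimes_S\omega$ of \cite{GLS12}. From now on we assume the following Hypothesis {\bf H}.

\begin{enumerate}
\item The exponents satisfy \eqref{exponents}, and $A$ is as in Section \ref{s2}.
\item The map $G:V\to\cE$ is bounded and Fr\'echet differentiable. Its derivative $DG:V\to\tilde\cE$ is bounded and has bounded first and second derivatives.
\item There are piecewise smooth paths $\omega^n:[0,1]\to V$, with tensors $X^n$, such that $\|\omega^n-\omega\|_{\beta'}+\|X^n-X\|_{2\beta'}\to0$. Here $X$ takes values in $L(\cE,V\otimes V)$ and is defined as this limit.
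\end{enumerate}

These conditions hold under the assumptions of \cite[Theorem 4.15]{GLS12}, where $DG$ and its increments are also measured in $\tilde\cE$. That theorem assumes in addition that $\sum_i\lambda_i^{-2\delta}<\infty$, and that (3) holds in the Hilbert--Schmidt norm and for every $\beta'<H$.

Integration by parts gives
\begin{align*}
\Omega_{pq}e&=S(q-p)e\otimes\omega_{pq}-\int_p^qAS(r-p)e\otimes\omega_{pr}\,dr,\\
\Theta_{pq}E&=E\omega_{pq}+\int_p^qAS(q-r)E\omega_{pr}\,dr .
\end{align*}
These formulas define $\Omega$ and $\Theta$ for H\"older continuous $\omega$. Their coordinates are Riemann--Stieltjes integrals of exponential functions. Such integrals agree with Z\"ahle's fractional integrals \cite{Zah}, which \cite{GLS12} uses at this point. By \eqref{semi},
\begin{equation}\label{OT}
\begin{gathered}
|\Omega_{pq}e|\le c(q-p)^{\beta'}|e|,\qquad
|\Omega_{pq}e-e\otimes\omega_{pq}|\le c(q-p)^\mu|e|_\gamma,\\
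|\Theta_{pq}E-E\omega_{pq}|\le c(q-p)^\mu|E|,
\end{gathered}
\end{equation}
with $c$ proportional to $\|\omega\|_{\beta'}$. The identities
\begin{equation}\label{alg}
\Omega_{pt}=\Omega_{pq}+\Omega_{qt}S(q-p),\qquad \partial X_{pqt}=\Omega_{qt}\Theta_{pq}
\end{equation}
hold for $\omega^n$ by the semigroup property, and they pass to the limit. Together with \eqref{OT} they show that $X$ is continuous and that
\begin{equation}\label{chenX}
|\partial X_{prq}E-E\omega_{pr}\otimes\omega_{rq}|\le c(q-p)^\mu|E| .
\end{equation}

The phase space $W=W(0,1)$ is the set of pairs $(u,v)$ on $[0,1]$, with values in $V$ and $V\otimes V$, such that
\[
\|u\|_\beta+\|v\|_{\beta+\beta'}<\infty,\qquad \partial v_{prq}=u_{pr}\otimes\omega_{rq}.
\]
The second condition is the Chen equality. It says that $v_{pq}+u_p\otimes\omega_{pq}$ is additive. For $(u,v)\in W$, the triple $(u,\omega,v)$ is a Chen triple, and the pair $(G(u),DG(u))$ is controlled by Taylor's formula.

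The area equation needs one more Chen triple. Fix $(u,v)\in W$ and $t\in(0,1]$, and define on $[0,t]$
\[
\Psi_r=\Omega_{rt},\qquad Y_r=-X_{rt},\qquad M_{pq}E=Y_{pq}E-\Psi_pE\omega_{pq}.
\]
By \eqref{semi}, \eqref{OT} and \eqref{alg}, the path $\Psi$ is bounded in $L(V,V\otimes V)$ and $\beta'$-H\"older continuous in $L(V_\delta,V\otimes V)$. Moreover,
\begin{equation}\label{Y}
Y_{pq}E=X_{pq}E+\Psi_q\Theta_{pq}E=X_{pq}E+\Psi_qE\omega_{pq}+O\big((q-p)^\mu|E|\big).
\end{equation}
Hence $\|Y\|_{\beta'}$ and $\|M\|_{2\beta'}$ are finite. Since $\partial M_{prq}E=\Psi_{pr}E\omega_{rq}$, the triple $(\Psi,\omega,M)$ is a Chen triple for the product $(\Psi\cdot\omega)E=\Psi E\omega$. So is $((\Psi,u),\omega,(M,v))$, with the componentwise product. For $\tilde E\in\tilde\cE$ and $s\le r\le t$ let
\[
f_r=\Psi_r\tilde E[u_{sr}],\qquad f'_r(\bar M,\bar v)=\bar M\tilde E[u_{sr}]+\Psi_r\tilde E\bar v .
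\]
This pair has the remainder $\Psi_{pr}\tilde E[u_{pr}]$. So it is controlled, with norms at most $c|\tilde E|$, and we can define
\begin{equation}\label{w}
w_{sq}\tilde E=\int_s^q(f,f')\,d(\omega,(M,v)),\qquad s\le q\le t.
\end{equation}
The term of a Riemann sum for \eqref{w} that belongs to an interval $[a,b]$ is
\[
f_a\omega_{ab}+f'_a(M_{ab},v_{ab})=Y_{ab}\tilde E[u_{sa}]+\Psi_a\tilde Ev_{ab}.
\]
We write $u_{sa}=u_{sr}+u_{ra}$ for $a\ge r$. Then Lemma \ref{riemann} gives
\begin{equation}\label{w2}
\partial w_{srq}\tilde E=Y_{rq}\tilde E[u_{sr}],\qquad
|w_{sq}\tilde E-\Psi_s\tilde Ev_{sq}|\le c(q-s)^{3\beta}|\tilde E| .
\end{equation}
Thus $(u,Y,w)$ is a Chen triple for the product $(u\cdot Y)\tilde E=Y\tilde E[u]$. The pair $(G(u),DG(u))$, acting on $Y$ and $w$ by evaluation, is controlled for this triple too.

\begin{definition}\label{def}
A \emph{mild solution} of \eqref{main} is a pair $(u,v)\in W$ such that, for $0\le s\le t\le1$,
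\begin{align}
u_t&=S(t)\xi+\int_0^t\big(S(t-\cdot)G(u),\,S(t-\cdot)DG(u)\big)\,d(\omega,v),\label{path}\\
v_{st}&=\Omega_{st}u_s-u_s\otimes\omega_{st}+\int_s^t\big(G(u),DG(u)\big)\,d(Y,w).\label{area}
\end{align}
In \eqref{area}, $Y$ and $w$ are built from $(u,v)$ and the endpoint $t$ as above.
\end{definition}

\begin{remark}
This is \cite[Definition 4.2]{GLS12}. Our formulas \eqref{path}, \eqref{area} and \eqref{w} are (4.4), (4.5) and (4.6) there, and the definition of $M$ is (4.7). The objects $\Omega$, $M$ and $-w$ are called $\omega_S$, $\omega_S(t)\otimes\omega$ and $u\otimes(\omega\otimes_S\omega)(t)$. In that paper $\omega_S$ carries a factor $(-1)^{\pm\alpha}$, which is compensated wherever $\omega_S$ is used, so that the formulas reduce to the classical ones for smooth $\omega$. We have cancelled this factor.
\end{remark}

We now simplify both equations. Let $\xi\in V_\delta$. With $(u,v)\in W$ we associate the path $z_t=\xi+\int_0^t(G(u),DG(u))\,d(\omega,v)$ in $V_\delta$. By Lemma \ref{riemann}, it is characterized by
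\begin{equation}\label{z}
z_0=\xi,\qquad z_{pq}\approx G(u_p)\omega_{pq}+DG(u_p)v_{pq}\quad\text{in }V_\delta .
\end{equation}
In particular, $z$ is $\beta'$-H\"older continuous in $V_\delta$.

\begin{lemma}\label{lempath}
For $(u,v)\in W$, the integral in \eqref{path} converges absolutely in $V$, and \eqref{path} is equivalent to $u=z+Kz$.
\end{lemma}

\begin{proof}
The remainder of the integrand in \eqref{path} is
\[
(\id-S(r-p))S(t-r)G(u_r)+S(t-p)\big(G(u)_{pr}-DG(u_p)[u_{pr}]\big).
\]
By \eqref{semi}, its norm in $L(V,V)$ is at most $c(r-p)^{2\beta}(t-r)^{-2\beta}$. So the compensated derivative is $O(r^{-\alpha}+(t-r)^{-2\beta})$. The path $S(t-\cdot)DG(u)$ is $\beta$-H\"older continuous in $L(V\otimes V,V)$, because $\delta>\beta$. So its derivative of order $2\alpha-1$ is $O(r^{1-2\alpha})$. Now Lemma \ref{riemann}\,(i) gives absolute convergence.

Let a superscript $i$ denote the coordinate along $e_i$. In this coordinate $S(t-r)$ is the smooth scalar factor $e^{-\lambda_i(t-r)}$, so the integrand is controlled. By Lemma \ref{riemann}\,(ii) and \eqref{z}, the $i$-th coordinate of the integral is
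\[
\lim\sum e^{-\lambda_i(t-p)}z^i_{pq}=\int_0^te^{-\lambda_i(t-r)}\,dz^i_r=z^i_t-e^{-\lambda_it}\xi^i+(Kz)^i_t .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemarea}
Let $(u,v)\in W$ satisfy $u=z+Kz$. Then \eqref{area} is equivalent to $v_{pq}\approx X_{pq}G(u_p)$.
\end{lemma}

\begin{proof}
Fix $t$, and let $\rho_s$ be the left-hand side of \eqref{area} minus the right-hand side. Then $\rho_t=0$. The Chen equality, \eqref{alg} and the additivity of the integral give, for $p\le q\le t$,
\begin{align*}
\rho_p-\rho_q=v_{pq}&+(u_p\otimes\omega_{pq}-\Omega_{pq}u_p)+\Psi_q\big(u_q-S(q-p)u_p\big)\\
&-\int_p^q(G(u),DG(u))\,d(Y,w).
\end{align*}
By Lemma \ref{lemK}, $u$ is bounded in $V_\gamma$, so the second term is $\approx0$ by \eqref{OT}. By the same lemma, the third term is $\approx\Psi_qz_{pq}$. For the integral we use Lemma \ref{riemann}, then \eqref{Y}, \eqref{w2} and the H\"older continuity of $\Psi$, and finally \eqref{z}:
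\begin{align*}
\int_p^q(G(u),DG(u))\,d(Y,w)&\approx Y_{pq}G(u_p)+w_{pq}DG(u_p)\\
&\approx X_{pq}G(u_p)+\Psi_q\big(G(u_p)\omega_{pq}+DG(u_p)v_{pq}\big)\\
&\approx X_{pq}G(u_p)+\Psi_qz_{pq}.
\end{align*}
The terms $\Psi_qz_{pq}$ cancel, and we are left with
\[
\rho_p-\rho_q\approx v_{pq}-X_{pq}G(u_p).
\]
If \eqref{area} holds, the choice $t=1$ gives $v_{pq}\approx X_{pq}G(u_p)$. Conversely, this relation makes $\rho$ constant, hence zero, for every $t$.
\end{proof}

This leads to the \emph{reduced equation} for a single unknown $z\in C([0,1];V_\delta)$:
\begin{equation}\label{red}
\begin{gathered}
z_{pq}\approx\Xi_{pq}:=G(u_p)\omega_{pq}+DG(u_p)X_{pq}G(u_p)\quad\text{in }V_\delta,\\
\text{where } u:=z+Kz .
\end{gathered}
\end{equation}
For a solution of \eqref{red} we put
\begin{equation}\label{sharp}
u^\sharp_{pq}:=u_{pq}-G(u_p)\omega_{pq}=(z_{pq}-\Xi_{pq})+DG(u_p)X_{pq}G(u_p)+(Kz)_{pq}.
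\end{equation}
By Lemma \ref{lemK} and since $\gamma<2\beta'$, we have $\|u^\sharp\|_\gamma<\infty$ in $V$. Hence also $\|u\|_{\beta'}<\infty$.

\begin{coro}\label{bij}
The map $(u,v)\mapsto z$ is a bijection from the mild solutions of \eqref{main} onto the solutions of \eqref{red} with $z_0=\xi$.
\end{coro}

\begin{proof}
If $(u,v)$ is a mild solution, then $z$ solves \eqref{red} by \eqref{z} and the last two lemmas. The path $z$ determines $u=z+Kz$. It also determines $v$, because the difference of two possible areas is additive and $\approx0$.

Conversely, let $z$ solve \eqref{red} with $z_0=\xi$, and put $\phi_{pq}=u_p\otimes\omega_{pq}+X_{pq}G(u_p)$. By \eqref{chenX},
\[
\partial\phi_{prq}=-u^\sharp_{pr}\otimes\omega_{rq}-X_{rq}G(u)_{pr}+O((q-p)^\mu)=O((q-p)^\mu).
\]
Lemma \ref{sew} gives a path $g$ with $g_{pq}\approx\phi_{pq}$. Then $v_{pq}=g_{pq}-u_p\otimes\omega_{pq}$ satisfies the Chen equality and $v_{pq}\approx X_{pq}G(u_p)$. Hence $(u,v)\in W$, and \eqref{z} holds. By Lemmas \ref{lempath} and \ref{lemarea}, $(u,v)$ is a mild solution.
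\end{proof}

\section{Global existence and uniqueness}\label{s4}

We shall apply the a priori estimate to one equation and to a system of two. So let $d\in\{1,2\}$, and let $K$ and $X_{pq}$ act componentwise. Thus $X_{pq}$ maps $\cE^d$ to $(V\otimes V)^d=V^d\otimes V$. Lemma \ref{lemK} and \eqref{chenX} remain true. Both \eqref{red} and \eqref{sharp} make sense with $G$ replaced by a differentiable map $F:V^d\to\cE^d$ whose derivative takes values in $L_2(V^d\otimes V,V_\delta^d)$.

\begin{lemma}\label{apriori}
Let $z$ solve \eqref{red} on $[0,T]$, $T\le1$, with $F$ in place of $G$. Suppose that $u=z+Kz$ stays in a convex set on which $|F|$, $|DF|$ and the Lipschitz constant of $DF$ are at most $c_F$. Then, for $0\le p\le q\le T$,
\[
|z_{pq}-\Xi_{pq}|_\delta\le C(q-p)^\mu,\qquad |z_{pq}|_\delta+|u_{pq}|\le C(q-p)^{\beta'},
\]
where $C=c(1+|z_0|_\delta)$. The constant $c$ depends only on $c_F$, $A$, the exponents, and an upper bound for $\|\omega\|_{\beta'}+\|X\|_{2\beta'}$.
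\end{lemma}

\begin{proof}
Write $F_p=F(u_p)$ and $F'_p=DF(u_p)$. For $h\in(0,1]$ let
\[
N=1+\sup_{0<q-p\le h}\frac{|u^\sharp_{pq}|}{(q-p)^\gamma}.
\]
This number is finite by \eqref{sharp}. Until $h$ is chosen, the constants $c$ do not depend on it.

Let $p\le r\le q\le p+h$. Then $|u_{pr}|\le cN(r-p)^{\beta'}$. With $Q=\int_0^1DF(u_p+\theta u_{pr})\,d\theta$ we have $F_{pr}=Q[u_{pr}]$. Therefore
\[
\big|F_{pr}-F'_p[F_p\omega_{pr}]\big|=\big|Q[u^\sharp_{pr}]+(Q-F'_p)[F_p\omega_{pr}]\big|\le cN(r-p)^\gamma ,
\]
which is linear in $N$. Next,
\begin{align*}
\partial\Xi_{prq}={}&-\big(F_{pr}-F'_p[F_p\omega_{pr}]\big)\omega_{rq}
+F'_p\big(\partial X_{prq}F_p-F_p\omega_{pr}\otimes\omega_{rq}\big)\\
&+\big(F'_pX_{rq}F_p-F'_rX_{rq}F_r\big).
\end{align*}
Each of the three terms has $V_\delta$-norm at most $cN(q-p)^\mu$. For the first this was just shown, for the second it is \eqref{chenX}, and the third is at most $c|u_{pr}|(q-r)^{2\beta'}$. Lemma \ref{sew}, applied on intervals of length at most $h$, gives
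\begin{equation}\label{local}
|z_{pq}-\Xi_{pq}|_\delta\le cN(q-p)^\mu\qquad\text{for }q-p\le h .
\end{equation}
We also have $|\Xi_{pq}|_\delta\le c(q-p)^{\beta'}$. Summing over at most $2/h$ such intervals, we get
\begin{equation}\label{sup}
\sup|z|_\delta\le|z_0|_\delta+ch^{\beta'-1}+cNh^{\mu-1}.
\end{equation}
Now insert \eqref{local}, \eqref{sup} and Lemma \ref{lemK} into \eqref{sharp}. The result is
\[
N\le c\big(|z_0|_\delta+h^{\beta'-1}\big)+c\big(h^{\beta'}+h^{\mu-1}\big)N .
\]
Since $\mu>1$, we can fix $h$ so that the last term is at most $N/2$. Then $N$ and $\sup|z|_\delta$ are at most $c(1+|z_0|_\delta)$. The first claim follows from \eqref{local} if $q-p\le h$, and from the bound on $\sup|z|_\delta$ if $q-p>h$. The second claim follows from the first and Lemma \ref{lemK}.
\end{proof}

\begin{theorem}\label{thm}
Assume Hypothesis {\bf H}, which includes $\delta\le1$ and $\delta+\beta'>1$. Then for every $\xi\in V_\delta$ the system \eqref{path}--\eqref{area} has exactly one solution $(u,v)$ in $W(0,1)$.
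\end{theorem}

\begin{proof}
By Corollary \ref{bij}, it suffices to show that \eqref{red} has exactly one solution with $z_0=\xi$.

\emph{Existence.} The map $G$ is Lipschitz continuous and $\dot\omega^n$ is bounded. So Picard iteration gives a solution $u^n\in C([0,1];V)$ of the classical equation
\[
u^n_t=S(t)\xi+\int_0^tS(t-r)G(u^n_r)\dot\omega^n_r\,dr .
\]
The path $z^n_t=\xi+\int_0^tG(u^n_r)\dot\omega^n_r\,dr$ is Lipschitz continuous in $V_\delta$. Integration by parts gives $u^n=z^n+Kz^n$, so $u^n$ is $\gamma$-H\"older continuous. Hence $z^n_{pq}\approx G(u^n_p)\omega^n_{pq}$. As $X^n_{pq}=O((q-p)^2)$, the path $z^n$ solves \eqref{red} for the noise $(\omega^n,X^n)$. Lemma \ref{apriori} yields, with $C$ independent of $n$,
\begin{equation}\label{unif}
|z^n_{pq}-\Xi^n_{pq}|_\delta\le C(q-p)^\mu,\qquad|z^n_{pq}|_\delta\le C(q-p)^{\beta'}.
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence of $(z^n)$ converges in $C([0,1];V_\gamma)$ to some $z$. Along it, $u^n\to u:=z+Kz$ in $C([0,1];V)$, and therefore $\Xi^n_{pq}\to\Xi_{pq}$ in $V_\delta$. Closed balls of $V_\delta$ are closed in $V_\gamma$, so \eqref{unif} passes to the limit. Thus $z$ solves \eqref{red}.

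\emph{Uniqueness.} Let $z$ and $\bar z$ be two solutions starting at $\xi$, with $u=z+Kz$ and $\bar u=\bar z+K\bar z$. It is enough to prove $u=\bar u$, since then $z_{pq}\approx\bar z_{pq}$. Suppose this fails, and let $\tau<1$ be the largest time such that $u=\bar u$ on $[0,\tau]$. For $T\in(\tau,1]$ put $\varepsilon=\max_{[0,T]}|\bar u-u|>0$ and
\[
F(x,k)=\Big(G(x),\ \frac{G(x+\varepsilon k)-G(x)}{\varepsilon}\Big),\qquad (x,k)\in V^2.
\]
The derivative of $F$ acts on $(b_1,b_2)\in(V\otimes V)^2$ by
\[
DF(x,k)(b_1,b_2)=\Big(DG(x)b_1,\ \frac{DG(x+\varepsilon k)-DG(x)}{\varepsilon}\,b_1+DG(x+\varepsilon k)b_2\Big).
\]
For $k_p=(\bar u_p-u_p)/\varepsilon$, these formulas give
\[
F(u_p,k_p)\omega_{pq}+DF(u_p,k_p)X_{pq}F(u_p,k_p)=\Big(\Xi_{pq},\ \frac{\bar\Xi_{pq}-\Xi_{pq}}\varepsilon\Big).
\]
Since $K$ is linear, the path $(z,(\bar z-z)/\varepsilon)$ solves \eqref{red} on $[0,T]$, with coefficient $F$ and initial value $(\xi,0)$. Its image under $\id+K$ is $(u,k)$, which stays in the convex set $V\times\{|k|\le1\}$.

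The two difference quotients above are $\int_0^1D\Phi(x+\theta\varepsilon k)k\,d\theta$, with $\Phi=G$ and $\Phi=DG$. Also $\varepsilon\le\max_{[0,1]}|\bar u-u|$. So, by item (2) of Hypothesis {\bf H}, Lemma \ref{apriori} applies on this convex set with a constant $c_F$ independent of $T$. Since $k$ vanishes on $[0,\tau]$, we obtain
\[
1=\max_{\tau\le t\le T}|k_t-k_\tau|\le C(T-\tau)^{\beta'}
\]
with $C$ independent of $T$. This is false when $T$ is close to $\tau$.
\end{proof}

\begin{remark}
(i) The proof also gives $\|u\|_{\beta'}\le c(1+|\xi|_\delta)$. By uniqueness, the whole sequence $(u^n)$ converges uniformly to $u$. The solution does not depend on $\alpha$, which does not occur in \eqref{red}.

(ii) For a trace class fractional Brownian motion with $H\in(1/3,1/2]$, item (3) of Hypothesis {\bf H} is verified almost surely in \cite[Section 5]{GLS12}, under a further summability condition on $(\lambda_i)$. That verification is separate from the theorem and applies here unchanged.
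\end{remark}

\section{Appendix: Fractional integrals and Riemann sums}

We prove Lemma \ref{riemann}. Fix $s<t$ and put $\kappa=1-\alpha$, so that $\kappa<\beta$. Abbreviate $D=D^\kappa_{t-}$ and $\cD=\cD^\kappa_{t-}$. We use two classical facts about the fractional integrals
\[
I^\theta g(a)=\frac1{\Gamma(\theta)}\int_a^t(r-a)^{\theta-1}g_r\,dr ,
\]
see \cite[\S2 and \S13]{SKM}. First, $I^{2\kappa}=I^\kappa I^\kappa$ on bounded measurable functions. Second, if $g$ is $\beta$-H\"older continuous and $g_t=0$, then $Dg$ is bounded and $I^\kappa Dg=g$. Both facts extend to Banach spaces by applying linear functionals.

\begin{proof}[Proof of Lemma \ref{riemann}]
(i) The function $\cD y=D(y_t-y)$ is bounded. Extend the triple beyond $t$ by replacing every time $r$ by $r\wedge t$. Then
\[
\cD m(r)=\frac{\kappa}{\Gamma(1-\kappa)}\int_0^\infty\frac{m_{r,r+\ell}}{\ell^{1+\kappa}}\,d\ell .
\]
For $h\le1$ we have $|m_{r,r+\ell}-m_{r+h,r+h+\ell}|\le ch^\beta(\ell\wedge1)^\beta$. Indeed, if $\ell\le h$, both terms are $O(\ell^{2\beta})$. If $\ell>h$, the Chen equality shows that both differ from $m_{r,r+h+\ell}$ by $O(h^\beta(\ell\wedge1)^\beta)$. So $\cD m$ is $\beta$-H\"older continuous. It vanishes at $t$, and hence $D\cD m$ is bounded.

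(ii) Denote the integral \eqref{HN} by $J(f,f')$. It is linear in the pair $(f,f')$. By (i),
\begin{equation}\label{L1}
|J(f,f')|\le c\int_s^t\big(|\hat D^\alpha_{s+}f(r)|+|D^{2\alpha-1}_{s+}f'(r)|\big)\,dr ,
\end{equation}
and $J$ converges absolutely if the right-hand side is finite. This is the case for a controlled pair, since $\alpha<2\beta$ and $2\alpha-1<\beta$.

We first compute $J$ for the elementary pairs
\[
f_r=\mathbf 1_{r\ge a}(P+Q[x_{ar}]),\qquad f'_r=\mathbf 1_{r\ge a}Q,
\]
where $a\in[s,t]$, $P\in L(B_2,B)$ and $Q\in L(B_3,B)$. The remainder $R_{pr}$ equals $f_r$ if $p<a\le r$, and is zero otherwise. So both derivatives in \eqref{L1} vanish for $r<a$, and for $r>a$ they are
\[
\hat D^\alpha_{s+}f(r)=\frac{(r-a)^{\kappa-1}}{\Gamma(\kappa)}\,f_r,\qquad
D^{2\alpha-1}_{s+}f'(r)=\frac{(r-a)^{2\kappa-1}}{\Gamma(2\kappa)}\,Q .
\]
By the Chen equality, the path $g_r=Py_{ar}+Qm_{ar}$ on $[a,t]$ has the increments $g_{rq}=f_ry_{rq}+Qm_{rq}$. Therefore
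\begin{align*}
J(f,f')&=I^\kappa(f\,\cD y)(a)+Q\,I^{2\kappa}D\cD m(a)\\
&=I^\kappa(f\,\cD y+Q\,\cD m)(a)=I^\kappa D(g_t-g)(a)=g_{at}.
\end{align*}
For $b\in[a,t]$, the restriction of $(f,f')$ to $r\ge b$ is again elementary, and its integral is $f_by_{bt}+Qm_{bt}=g_{bt}$. So the restriction to $[a,b)$ has the integral $g_{ab}=Py_{ab}+Qm_{ab}$.

Now let $(f,f')$ be controlled, and put $\phi_{pq}=f_py_{pq}+f'_pm_{pq}$. Divide $[s,t)$ into cells $[a,b)$ of equal length $h$. On each cell, subtract from $(f,f')$ the elementary pair with $P=f_a$ and $Q=f'_a$. What remains is the pair $\bar f_r=R_{ar}$, $\bar f'_r=f'_{ar}$, $r\in[a,b)$, and
\[
J(\bar f,\bar f')=J(f,f')-\sum\phi_{ab}.
\]
We have $|\bar f|\le ch^{2\beta}$ and $|\bar f'|\le ch^\beta$. Hence the remainder of this pair satisfies $|\bar R_{pr}|\le c(h^{2\beta}+h^\beta(r-p)^\beta)$. If $p$ and $r$ lie in the same cell, then $\bar R_{pr}=R_{pr}$ and $\bar f'_{pr}=f'_{pr}$. For $r\in(a,b)$, split the integrals that define the derivatives at $p=a$. Using $\beta<\alpha<2\beta$ and $0<2\alpha-1<\beta$, we find
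\[
|\hat D^\alpha_{s+}\bar f(r)|\le ch^{2\beta}(r-a)^{-\alpha},\qquad
|D^{2\alpha-1}_{s+}\bar f'(r)|\le ch^\beta(r-a)^{1-2\alpha}.
\]
There are at most $1/h$ cells, so \eqref{L1} gives $|J(\bar f,\bar f')|\le c(h^{2\beta-\alpha}+h^{\beta+1-2\alpha})$. This tends to zero with $h$. Hence $J(f,f')=\lim\sum\phi_{ab}$.

Finally, $\partial\phi_{prq}=-R_{pr}y_{rq}-f'_{pr}m_{rq}$, so Lemma \ref{sew} applies to $\phi$ with $\nu=3\beta$. The increment over $[s,t]$ of the resulting path is the limit of the same sums. It therefore equals $J(f,f')$, and this proves the additivity and the estimate.
\end{proof}

\end{document}
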